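# A counting proof that algebraic Brauer classes control zero-cycles on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linh and Wang proved that the algebraic Brauer–Manin obstruction is the only obstruction to the existence of a zero-cycle of given degree on a homogeneous space of a connected linear algebraic group over a number field. We give a shorter and more elementary proof. In place of the Demuškin–Labute structure theorem, we estimate one character sum, using the nondegeneracy of the Hilbert symbol.

## 1. Introduction

Let $X$ be a smooth geometrically integral variety over a field $k$ of characteristic zero. Write $\operatorname{Br}_{\rm nr}(X)$ for the Brauer group of a smooth compactification, and put
$$\operatorname{Br}_{{\rm nr},1}(X)=\ker\big(\operatorname{Br}_{\rm nr}(X)\to\operatorname{Br}(X_{\bar k})\big).$$
If $k$ is a number field, a closed point $P$ of $X_{k_v}$ pairs with $A\in\operatorname{Br}_{\rm nr}(X)$ to give $\operatorname{inv}_{k_v(P)}A(P)\in\mathbf Q/\mathbf Z$. Extending linearly and summing over all places $v$ gives the Brauer–Manin pairing $\langle z,A\rangle$ on families $z=(z_v)_v$ of local zero-cycles.

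**Theorem 1** (Linh–Wang [LW, Theorem 1.1]). *Let $X$ be a homogeneous space of a connected linear algebraic group over a number field $k$, and let $\delta\in\mathbf Z$. If some family $(z_v)_v$ of local zero-cycles of degree $\delta$ is orthogonal to $\operatorname{Br}_{{\rm nr},1}(X)$, then $X$ has a zero-cycle of degree $\delta$.*

### Previous work

Harpaz and Wittenberg [HW] proved the same conclusion assuming orthogonality to all of $\operatorname{Br}_{\rm nr}(X)$. Theorem 1 refines their theorem by removing the transcendental classes. For rational points these classes cannot be removed [L].

To my knowledge, the only previous proof of Theorem 1 is that of [LW]. I keep its outline: modify the $z_v$ at finitely many places so that [HW] applies, and find the modifications by passing to a finite $p$-subgroup of the stabilizer, using [CGR] and Kneser's theorem. No result of [LW] is used.

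### What is new

The theorem is the same, but each of the three stages of its proof is replaced by a simpler argument.

1. **The arithmetic step.** Linh and Wang realize prescribed functionals on the Schur multiplier of a $p$-group by local Galois homomorphisms. They use the Demuškin–Labute presentation, a transgression formula for the local invariant, and the nonabelian exterior square [LW, Lemma 2.5 and §3.1]. Here a direct count replaces all of this (Proposition 2). This is the main new argument.

2. **The geometric step.** Linh and Wang express Brauer classes in group cohomology using equivariant resolution and the Brauer group of a quotient stack. They then compare two constructions of these classes [LW, Proposition 2.4, Lemma 3.4 and Appendix]. Here the acting group is first made semisimple and simply connected. One Hochschild–Serre edge map then suffices, and there is nothing to compare.

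3. **The global step.** By duality for finite abelian groups, it is enough to show that each transcendental class, taken by itself, is nonconstant over some local field. We never have to construct points with prescribed values or assemble primary components.

### Quoted results

The following two published theorems are also inputs to [LW].

**(HW)** *Theorem 1 holds with $\operatorname{Br}_{\rm nr}(X)$ in place of $\operatorname{Br}_{{\rm nr},1}(X)$.* This follows from [HW, Théorème A], which gives a zero-cycle of degree $\delta$ on a smooth compactification, and the moving lemma [CT, p. 599], which moves it into $X$.

**(CGR)** *A linear algebraic group $H$ over an algebraically closed field of characteristic zero has a finite subgroup $F$ such that $H^1(E,F)\to H^1(E,H)$ is surjective for every extension field $E$* [CGR, Theorem 1.1(a)].

We also use the following classical facts, all in characteristic zero.

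* **Brauer groups** [CTS, Chapters 3 and 6, §14.1]. The Brauer group of a smooth integral variety injects into that of its function field. The group $\operatorname{Br}_{\rm nr}$ is functorial and is a stable birational invariant. It is finite modulo constants for geometrically unirational varieties, such as our homogeneous spaces.

* **Algebraic groups.** Over an algebraically closed field, connected linear groups are rational, and torsors under $\mathrm{SL}_N$ or under a connected solvable linear group are Zariski-locally trivial. A semisimple simply connected group has trivial Picard group and only constant invertible functions [Sa, §6]. Over a $p$-adic field it has trivial $H^1$ [Kn].

* **Local fields** [Se, II.5]. Let $L$ be a finite extension of $\mathbf Q_p$ containing $\mu_p$. The Hilbert symbol
$$H^1(L,\mathbf Z/p)\times H^1(L,\mu_p)\xrightarrow{\ \cup\ }H^2(L,\mu_p)=\operatorname{Br}(L)[p]$$
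is nondegenerate, and $H^1(L,\mathbf Z/p)$ has order $p^{[L:\mathbf Q_p]+2}$.

## 2. Counting homomorphisms to a $p$-group

Let $n>1$ be a power of a prime $p$. Let $L$ be a finite extension of $\mathbf Q_p$ containing $\mu_{n^2}$, and put $\Gamma=\operatorname{Gal}(\bar L/L)$. All homomorphisms from $\Gamma$ are continuous. For a group $S$ of order dividing $n$, put
$$M(S)=H^2(S,\bar L^\times),$$
where $S$ acts trivially on $\bar L^\times$.

A class $\alpha\in M(S)$ is killed by $n$, so it is represented by a cocycle $a$ with values in $\mu_n$. For a homomorphism $\rho\colon\Gamma\to S$, define
$$\rho^*\alpha=\big[(\sigma,\tau)\mapsto a(\rho(\sigma),\rho(\tau))\big]\in\operatorname{Br}(L).$$
This does not depend on $a$. Indeed, two choices differ by the coboundary of a map $b\colon S\to\bar L^\times$ such that $b^n$ is a character of $S$. Hence $b$ takes values in $\mu_{n^2}\subset L^\times$. It follows that $\rho^*\alpha$ is additive in $\alpha$ and compatible with restriction and inflation.

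**Proposition 2.** *If $\alpha\in M(S)$ is nonzero, then $\rho^*\alpha\ne0$ for some $\rho\colon\Gamma\to S$.*

*Proof.* Write $|S|=p^m$ and $h=|\operatorname{Hom}(\Gamma,\mathbf Z/p)|$. Since $[L:\mathbf Q_p]\ge[\mathbf Q_p(\mu_{n^2}):\mathbf Q_p]\ge n$, we have $h>n\ge p^m$.

A homomorphism from $\Gamma$ has either $0$ or $h$ lifts through a central extension with kernel of order $p$. Therefore $|\operatorname{Hom}(\Gamma,S)|\le h^m$.

For $x\in\operatorname{Br}(L)$ put $\mathbf e(x)=\exp(2\pi i\operatorname{inv}_L x)$. For any $\alpha\in M(S)$ put
$$T(S,\alpha)=\sum_{\rho\colon\Gamma\to S}\mathbf e(\rho^*\alpha).$$
We claim that these sums are real and satisfy
$$T(S,0)\ge (h/p)^m,\qquad\quad 0\le T(S,\alpha)\le h^{m-1}\quad\text{for }\alpha\neq0. \tag{1}$$
As $h>p^m$, this gives $T(S,\alpha)<T(S,0)$ for $\alpha\ne0$, which proves the proposition.

We prove (1) by induction on $m$, the case $m=0$ being trivial. Choose a central element $t\in S$ of order $p$, and put $Q=S/\langle t\rangle$.

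*Case 1: $\alpha$ is the inflation of some $\beta\in M(Q)$.* Identify $\langle t\rangle$ with $\mu_p$, and let $\varepsilon\in M(Q)$ be the image of the class in $H^2(Q,\mu_p)$ of the extension $S\to Q$. Then $p\varepsilon=0$. Also $\varepsilon$ inflates to $0$ in $M(S)$, since the extension splits after pullback to $S$.

Because $H^2(L,\mu_p)$ injects into $\operatorname{Br}(L)$, a homomorphism $\varphi\colon\Gamma\to Q$ lifts to $S$ exactly when $\varphi^*\varepsilon=0$. Its number of lifts is thus $\frac hp\sum_{j=0}^{p-1}\mathbf e(j\,\varphi^*\varepsilon)$. Each lift $\rho$ satisfies $\rho^*\alpha=\varphi^*\beta$. Hence
$$T(S,\alpha)=\frac hp\sum_{j=0}^{p-1}T(Q,\beta+j\varepsilon).$$
All terms on the right are nonnegative by induction.

If $\alpha=0$, take $\beta=0$. The term $j=0$ gives $T(S,0)\ge(h/p)^m$.

If $\alpha\ne0$, each $\beta+j\varepsilon$ is nonzero, since it inflates to $\alpha$. So $0\le T(S,\alpha)\le h\cdot h^{m-2}$.

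*Case 2: $\alpha$ is not inflated from $Q$.* In particular $\alpha\neq0$. Let
$$1\to L^\times\to\tilde S\to S\to1$$
be the central extension defined by a $\mu_n$-valued cocycle representing $\alpha$. The element $t$ has a lift whose $p$-th power lies in $\mu_n$. Multiplying it by a suitable element of $\mu_{np}\subset L^\times$, we get a lift $\tilde t$ of order $p$.

Define a character $c\colon S\to\mu_p$ by
$$\tilde t\,\tilde s=c(s)\,\tilde s\,\tilde t,$$
where $\tilde s$ is any lift of $s$. Then $c\neq1$. Otherwise $\tilde t$ would be central, and $\alpha$ would be inflated from the class of the extension $\tilde S/\langle\tilde t\rangle$ of $Q$.

Each $\chi\in\operatorname{Hom}(\Gamma,\mathbf Z/p)$ permutes $\operatorname{Hom}(\Gamma,S)$ by $\rho\mapsto\rho t^\chi$. If $u\colon\Gamma\to\tilde S$ is a locally constant map lifting $\rho$, then $\rho^*\alpha$ is the class of the cocycle $u(\sigma)u(\tau)u(\sigma\tau)^{-1}$. Replacing $u$ by $u\tilde t^{\chi}$ multiplies this cocycle by $c(\rho(\tau))^{\chi(\sigma)}$. Thus
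$$(\rho t^\chi)^*\alpha=\rho^*\alpha+\chi\cup(c\circ\rho).$$
Averaging over $\chi$ gives
$$T(S,\alpha)=\sum_\rho\mathbf e(\rho^*\alpha)\cdot\frac1h\sum_\chi\mathbf e\big(\chi\cup(c\circ\rho)\big).$$
By nondegeneracy of the Hilbert symbol, the inner average is $1$ if $c\circ\rho$ is trivial and $0$ otherwise. Therefore
$$T(S,\alpha)=T(\ker c,\ \alpha|_{\ker c}).$$
The right side is nonnegative by induction, and is at most $|\operatorname{Hom}(\Gamma,\ker c)|\le h^{m-1}$. ∎

## 3. Transcendental classes are not constant

**Proposition 3.** *Let $X$ be a homogeneous space of a connected linear algebraic group $G$ over a finite extension $K$ of $\mathbf Q_p$. Let $A\in\operatorname{Br}_{\rm nr}(X)$, and suppose that $p$ divides the order of its image $\bar A\in\operatorname{Br}(X_{\bar K})$. Then the evaluation map $A\colon X(L)\to\operatorname{Br}(L)$ is nonconstant for some finite extension $L/K$.*

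*Proof.* *Step 1: geometry over $\bar K$.* In this step everything is over $\bar K$.

Let $R$ be the radical of $G$. Replace $G$ by its fibre product over $G/R$ with the simply connected cover of $G/R$. The new group is still connected, has radical $R$, and acts transitively on $X_{\bar K}$. So we may assume that $G/R$ is simply connected.

Write $X_{\bar K}=G/H$. Take $F\subset H$ as in (CGR), let $S$ be a Sylow $p$-subgroup of $F$, and choose an embedding $S\subset\mathrm{SL}_N$. The group
$$G'=(G/R)\times\mathrm{SL}_N$$
is semisimple and simply connected. Embed $S$ diagonally in $G\times\mathrm{SL}_N$ and in $G'$, and consider the natural maps
$$X_{\bar K}\xleftarrow{\ f\ }W=(G\times\mathrm{SL}_N)/S\xrightarrow{\ g\ }Y=G'/S.$$

We first show that $f^*\bar A\ne0$. Let $E=\bar K(X)$. By (CGR), the generic fibre of the $H$-torsor $G\to G/H$ reduces to $F$. This means that the generic point of $G/H$ lifts to $(G/F)(E)$. The cover $G/S\to G/F$ is finite étale of degree prime to $p$, so this point lifts to $(G/S)(E')$ for some $E'/E$ of degree prime to $p$. It lifts further to $W(E')$, because $W\to G/S$ is an $\mathrm{SL}_N$-torsor. If $f^*\bar A$ were zero, then $\bar A$ would vanish in $\operatorname{Br}(E')$. It would then be killed by $[E':E]$, contrary to the hypothesis.

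Next, $g$ is a torsor under $R$, acting by left translation. So $g$ is Zariski-locally trivial with rational fibre, and it induces an isomorphism on $\operatorname{Br}_{\rm nr}$. Thus
$$f^*\bar A=g^*\bar B\qquad\text{for some nonzero }\bar B\in\operatorname{Br}_{\rm nr}(Y).$$

Finally, $\bar K[G']^\times=\bar K^\times$ and $\operatorname{Pic}(G')=0$. The Hochschild–Serre spectral sequence of the Galois cover $G'\to Y$ therefore gives an exact sequence
$$H^2(S,\bar K^\times)\to\operatorname{Br}(Y)\to\operatorname{Br}(G').$$
The unramified class $\bar B$ vanishes on the rational variety $G'$. Hence it comes from some $\alpha\in H^2(S,\bar K^\times)$, which is necessarily nonzero.

*Step 2: evaluation.* Put $n=|S|$ and lift $\alpha$ to $a\in H^2(S,\mu_n)$. Choose finitely many local sections of $g$ whose domains cover $Y$. Let $L$ be a finite extension of $K(\mu_{n^2})$ over which these sections, the groups and maps of Step 1, and all elements of $S$ are defined. From now on we work over $L$. The sections show that $g\colon W(L)\to Y(L)$ is surjective.

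Let $B$ be the image of $a$ under
$$H^2(S,\mu_n)\to H^2_{\text{ét}}(Y,\mu_n)\to\operatorname{Br}(Y),$$
where the first arrow is the Hochschild–Serre edge map of $G'\to Y$. Over $\bar K$ the class $B$ becomes $\bar B$, so $f^*A-g^*B$ vanishes there. Since étale cohomology commutes with this limit of fields, we may enlarge $L$ so that $f^*A=g^*B$. Then every value of $B$ on $Y(L)$ is a value of $A$ on $X(L)$.

Let $\rho\colon\operatorname{Gal}(\bar K/L)\to S$ be any homomorphism. By Kneser's theorem $H^1(L,G')=1$, so there is $\tilde y\in G'(\bar K)$ with $\sigma(\tilde y)=\tilde y\rho(\sigma)$ for all $\sigma$. Its image $y$ lies in $Y(L)$, and $\tilde y\colon\operatorname{Spec}\bar K\to G'$ is a $\rho$-equivariant map of Galois covers lying over $y$. Functoriality of the edge map gives $B(y)=\rho^*\alpha$.

So $A$ takes every value $\rho^*\alpha$ on $X(L)$. The trivial homomorphism gives the value $0$, and Proposition 2 gives a nonzero value. ∎

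## 4. Proof of Theorem 1

Let $D$ be the direct sum, over the finite places $v$ of $k$, of the groups of zero-cycles of degree $0$ on $X_{k_v}$. Let $C\subset\operatorname{Br}_{\rm nr}(X)$ be the subgroup of classes orthogonal to $D$.

We claim that $C\subset\operatorname{Br}_{{\rm nr},1}(X)$. Suppose that $A\in\operatorname{Br}_{\rm nr}(X)$ has nonzero image in $\operatorname{Br}(X_{\bar k})$. Choose a prime $p$ dividing the order of this image, and a place $v\mid p$.

The map $\operatorname{Br}(X_{\bar k})\to\operatorname{Br}(X_{\overline{k_v}})$ is injective: a class in its kernel vanishes over a finitely generated $\bar k$-subalgebra of $\overline{k_v}$, and we can specialize at a $\bar k$-point. So Proposition 3 gives a finite extension $L/k_v$ and points $x_0,x_1\in X(L)$ with $A(x_0)\ne A(x_1)$. The pushforward of $x_1-x_0$ to $X_{k_v}$ lies in $D$, and its pairing with $A$ is
$$\operatorname{inv}_L A(x_1)-\operatorname{inv}_LA(x_0)\ne0.$$
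Thus $A\notin C$, which proves the claim.

The group $C$ contains the constant classes, so $\operatorname{Br}_{\rm nr}(X)/C$ is finite. By the definition of $C$, the characters of this finite group that come from $D$ separate its elements. Hence
$$D\to\operatorname{Hom}\big(\operatorname{Br}_{\rm nr}(X)/C,\ \mathbf Q/\mathbf Z\big)$$
is surjective.

By the claim, the given family $z=(z_v)_v$ is orthogonal to $C$. So there is $d\in D$ with $\langle d,A\rangle=\langle z,A\rangle$ for all $A\in\operatorname{Br}_{\rm nr}(X)$. The family $z-d$ has degree $\delta$ at every place and is orthogonal to $\operatorname{Br}_{\rm nr}(X)$. By (HW), $X$ has a zero-cycle of degree $\delta$. ∎

## 5. Sources of the ideas

The plan of correcting $p$-primary classes at a place above $p$, and the use of (CGR) followed by a Sylow subgroup, are due to Linh and Wang. The statement of Proposition 3 can also be deduced from [LW, Proposition 3.7].

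The sums $T(S,\alpha)$ are analogues, for a local Galois group, of the Dijkgraaf–Witten invariants of a surface [DW]. Yamagishi [Y] counted homomorphisms from local Galois groups to $p$-groups using the Demuškin presentation. The commutator criterion for inflation in Case 2 goes back to Iwahori and Matsumoto [IM]. Twisting by a central character is a standard device in embedding problems. The auxiliary factor $\mathrm{SL}_N$ in Section 3 is the usual "no-name" argument of invariant theory (see [CGR, §4]).
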